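\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[KP-II type equations on the three-dimensional torus]{Endpoint space-time estimates and sharp well-posedness for KP-II type equations on the three-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

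\subjclass{35Q53}

\begin{abstract}
We prove a bilinear estimate for linearised KP-type equations on $\T^3$ with the critical number of $x$-derivatives and an optimal logarithmic loss in $y$. We then show that the KP-II equation is locally well-posed in $H^s_xL^2_y(\T^3)$ for $s>\frac12$, without any transverse regularity, and in a scaling critical space. For dispersion of order $\alpha+1$ with $\frac52<\alpha<5$ we reach the critical Sobolev space, $s=\frac{3-\alpha}2$. Both ranges of $s$ are the largest for which the flow map can be of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{G} Gr\"unrock studied the Cauchy problem
\begin{equation}\label{KP}
\pd_tu-|D_x|^\alpha\pd_xu+\pd_x^{-1}\Delta_yu+u\pd_xu=0,\qquad u(0)=u_0,
\end{equation}
on $\T_x\times\T^2_y$, where $\alpha\ge2$, for data $u_0\in H^s_xH^\e_y$ with mean zero in $x$. For $\e=0$ the exponent suggested by scaling is
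$$s_\alpha=\frac{3-\alpha}2 .$$
His well-posedness theorems cover $s\ge\frac12$, $\e>0$ for the KP-II equation $\alpha=2$, and $s>s_\alpha$, $\e=0$ for $3<\alpha\le4$. They rest on a bilinear estimate which loses a small power of the frequency both in $x$ and in $y$. As far as we know, these are still the best results on $\T^3$.

The starting point of \cite{GPS,G} is that the $k$-th Fourier coefficient in $x$ of a free solution solves a Schr\"odinger equation in the time variable $t/k$. This variable ranges over a short interval, where a theorem of Herr and Kwak \cite{HK} gives an $L^4$ estimate without loss. This leads to endpoint estimates and to critical well-posedness for $\alpha>\frac52$. For $\alpha=2$ it is not enough, because the interaction of a low and a high $x$-frequency leaves no room for any loss. The main work of this paper is to remove that interaction by a gauge transformation.

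We write $\xi=(k,\eta)\in\Z\times\Z^2$ for the frequency, and
$$\phi(\xi)=|k|^\alpha k-\frac{|\eta|^2}k,\qquad U(t)=e^{it\phi(D)},\qquad \Lambda=\log(e+|D_y|).$$
Data and solutions may be complex valued, and they have no Fourier modes with $k=0$. The Bourgain norms are
$\|u\|_{X_{s,b}}=\||k|^s\lb\tau-\phi(\xi)\rb^b\mathcal Fu\|_{L^2_{\xi\tau}}$.

\begin{theorem}\label{mainest}
Let $b>\frac12$, let $s_{1,2}>\frac14$ with $s_1+s_2=1$, and let $0\le\gamma_{0,1,2}<\frac12$ with $\gamma_0+\gamma_1+\gamma_2=\frac12$. Then
\begin{equation}\label{bil}
\|\Lambda^{-\gamma_0}(uv)\|_{L^2_{txy}}\ls\|\Lambda^{\gamma_1}u\|_{X_{s_1,b}}\|\Lambda^{\gamma_2}v\|_{X_{s_2,b}}.
\end{equation}
Neither $s_1+s_2$ nor $\gamma_0+\gamma_1+\gamma_2$ can be lowered. If the spectra of $u$ and $v$ lie in $\{|\eta|\le e^{C|k|}\}$, then \eqref{bil} holds without the factors $\Lambda$.
\end{theorem}

In \cite[Theorem 1]{G} one needs $s_1+s_2>1$ and powers of $D_y$ in place of $\Lambda$. A special case of \eqref{bil} is
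$$\|U(t)u_0\|_{L^4([0,1]\times\T^3)}\ls\|\Lambda^{\frac14}u_0\|_{H^{1/2}_xL^2_y}.$$

To formulate the result for KP-II we need one more norm. For dyadic $N\ge1$ let $\cQ_N$ be the partition of $\Z^2$ into the squares $Nj+[0,N)^2$, $j\in\Z^2$. Let $n_k$ be the least dyadic number $\ge k^2$, and put
$$\|u_0\|_{\cW}=\sum_{k\ne0}\frac1{n_k}\Big(\sum_{Q\in\cQ_{n_k}}\Big(\sum_{\eta\in Q}|\widehat{u_0}(k,\eta)|\Big)^2\Big)^{\frac12}.$$
This norm scales like that of $H^{1/2}_xL^2_y$. By Cauchy--Schwarz the $k$-th summand is $\ls|k|^{-2\e}\|\lb\eta\rb^\e\widehat{u_0}(k,\cdot)\|_{\ell^2}$ for $0\le\e<1$. Hence $\cW$ contains the Besov space $B^{1/2}_{2,1}(\T_x;L^2_y)$, every $H^s_xL^2_y$ with $s>\frac12$, and every $H^{1/2}_xH^\e_y$ with $\e>0$.

\begin{theorem}\label{local}
Let $\alpha=2$. Then \eqref{KP} is locally well-posed, with an analytic flow map, for data of any size in $H^s_xL^2_y(\T^3)$, $s>\frac12$, and in the critical space $H^{1/2}_xL^2_y\cap\cW$.
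\end{theorem}

\begin{theorem}\label{global}
Let $\frac52<\alpha<5$ and $s\ge s_\alpha$. Then \eqref{KP} is locally well-posed, with an analytic flow map, for data of any size in $H^s_xL^2_y(\T^3)$. For real data and $s\ge0$ the solution is global if $\alpha>3$, and also if $\alpha=3$ and $\|u_0\|_{L^2}$ is small.
\end{theorem}

\begin{theorem}\label{sharp}
Let $s<s_\alpha$, or let $\alpha=2$ and $s=\frac12$. Then for no $T>0$ is the second Picard iterate of \eqref{KP} bounded from $H^s_xL^2_y$ to $C([0,T],H^s_xL^2_y)$. Thus there is no flow map between these spaces which is $C^2$ at the origin.
\end{theorem}

Theorem \ref{mainest} is proved in section 2. Section 3 contains the applications, including precise forms of Theorems \ref{local} and \ref{global}. Some comments on the context and the scope of the results follow.

1. Positive $y$-regularity is also assumed for $\alpha=2$ by Hadac \cite{H} on $\R^3$ and by Gr\"unrock, Panthee and Silva \cite{GPS} on $\T\times\R^2$. For $2<\alpha\le5$ the latter obtain $s>s_\alpha$. On $\R^3$, Koch and Li \cite{KL} treat small data for KP-II in critical spaces built on an $\ell^p$ sum over transverse frequency sectors with $1<p<2$, and they leave $p=2$ open. Our spaces correspond to $p=2$, on the torus. For $\R^2$ and $\T^2$ see \cite{B,HHK,HST}.

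2. The proof of Theorem \ref{local} combines a normal form \cite{S,BIT} with a gauge transformation built one scale at a time. This construction is due to Tao \cite{T} and, with a continuous scale parameter, to Sterbenz and Tataru \cite{ST}, in both cases for wave maps. Ifrim and Tataru \cite{IT} combined a normal form and a gauge for the Benjamin--Ono equation. The decomposition in the variable $\rho$ of section 3 appears in \cite{KL} and is related to the multiplier $M^{-\e}$ of \cite{G}. Our variation norms follow \cite{HHK,HTT}, and the additional modulation weight used for Theorem \ref{global} goes back to \cite{B}.

3. The estimate in \cite{G} is also stated for $\min(s_1,s_2)\le\frac14$, a range that Theorem \ref{mainest} does not cover. It is derived there from a bound for lattice points in annuli with an arbitrary centre $\delta$, \cite[Lemma 1]{G}. We could not verify the iteration in the proof of that lemma: if $\delta$ has denominator $2^m$, about $2^{m-1}$ values of $|2^m\eta-2^m\delta|^2$ have to be counted. No result of \cite{G} is used below.

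4. We do not treat $2<\alpha\le\frac52$. Nor do we decide whether KP-II has a merely continuous flow on all of $H^{1/2}_xL^2_y$.

\section{Proof of Theorem \ref{mainest}}

We use the following estimate of Herr and Kwak \cite[Theorem 1.2]{HK}. If the spectrum of $f$ is a finite set $S\subset\Z^2$, then
\begin{equation}\label{HK}
\|e^{it\Delta}f\|_{L^4([0,1/\max(1,\log\#S)]\times\T^2)}\ls\|f\|_{L^2}.
\end{equation}

For a right-continuous function $g$ of $t$ let
$$\|g\|_{V^2}=\sup|g|+\sup_{t_0<\dots<t_n}\Big(\sum_j|g(t_j)-g(t_{j-1})|^2\Big)^{\frac12}.$$
We have the elementary bounds
\begin{gather}
\|g(\cdot+h)-g\|_{L^2}\le|h|^{\frac12}\|g\|_{V^2},\qquad \|g\|^2_{V^2}\ls\|g\|_{L^2(\R)}\|g'\|_{L^2(\R)},\label{V}\\
\Big\|\int_0^tg\Big\|_{V^2}\ls\sup_{\|g_0\|_{V^2}\le1}\Big|\int gg_0\,dt\Big|.\label{Vdual}
\end{gather}
For the first, sum along progressions of step $h$. For the second, take $g$ real and bound the squared increments by the variation of $g|g|$. For the third, test with step functions.

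The $k$-th Fourier coefficient in $x$ of $u$ is denoted by $u[k]$. It is a function of $(t,y)$. For a function $f(t,y)$ attached to the frequency $k$, with Fourier coefficients $\widehat f(t,\eta)$, we call $\widetilde f=e^{-it\phi(k,\eta)}\widehat f$ its profile, and put
$$\|f\|_{Y_k}^2=\sum_\eta\|\widetilde f(\cdot,\eta)\|_{V^2}^2,\qquad
\|f\|_{(N)}^2=\sum_{Q\in\cQ_N}\|P_Qf\|^2_{L^4(J\times\T^2)}.$$
Here $J$ is a time interval and $P_Q$ is the Fourier projection onto $Q$. These projections are uniformly bounded on $L^4$.

\begin{lemma}\label{str}
If $|J|\le1$, then $\|f\|_{(N)}\ls(|k|+\log N)^{\frac14}\|f\|_{Y_k}$. For $J=\R$ the same holds with $\|\widetilde f\|_{\ell^2_\eta H^b_t}$, $b>\frac12$, in place of $\|f\|_{Y_k}$.
\end{lemma}

\begin{proof}
It suffices to consider a single square. For a free solution we substitute $t=kt'$, which produces a factor $|k|^{1/4}$. The new interval is covered by $O(1+|k|^{-1}\log N)$ intervals on which \eqref{HK} applies. This proves the claim for free solutions, and hence for profiles in the atomic space $U^4$.

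By \cite[Corollary 2.6]{HHK}, right-continuous Hilbert space valued functions of bounded $2$-variation vanishing at $-\infty$ embed continuously into $U^4$. The $\ell^2$-valued $2$-variation of $\widetilde f$, cut off to $J$, is $\ls\|f\|_{Y_k}$. This gives the first assertion. The second follows by a partition of unity in time, since $H^b\subset V^2$ by \eqref{V}.
\end{proof}

For $Q\in\cQ_N$ we also have
\begin{equation}\label{squares}
\|P_Q(fg)\|_{L^2}+\|(P_Qf)g\|_{L^2}\ls\|f\|_{(N)}\|g\|_{(N)}.
\end{equation}
Indeed, in the first term each square for $f$ interacts with $O(1)$ squares for $g$ and conversely. In the second, the products $(P_Qf)(P_{Q'}g)$ are almost orthogonal.

\begin{proof}[Proof of Theorem \ref{mainest}]
Fix $k_1,k_2$. Decompose $u[k_1]$, $v[k_2]$ and their product into the blocks $2^j\le\log(e+|\eta|)<2^{j+1}$, with indices $j_1$, $j_2$ and $j_0$. The two largest indices differ by at most one. The block with the smallest index is covered by four squares of $\cQ_N$, where $\log N\sim2^{j_{\min}}$. By \eqref{squares} and Lemma \ref{str}, the weighted product of these blocks is bounded with the constant
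$$|k_1k_2|^{\frac14}\,2^{\frac12j_{\min}-\sum\gamma_ij_i}\ls|k_1k_2|^{\frac14}\,2^{-c(j_{\max}-j_{\min})},\qquad c=\tfrac12-\max\gamma_i>0.$$
Summing over the blocks gives
$$\|\Lambda^{-\gamma_0}(u[k_1]v[k_2])\|_{L^2}\ls|k_1k_2|^{\frac14}a_{k_1}b_{k_2},$$
where $a_k$ and $b_k$ are the $\ell^2H^b$ norms of the profiles of $\Lambda^{\gamma_1}u[k]$ and $\Lambda^{\gamma_2}v[k]$. Under the spectral assumption $|\eta|\le e^{C|k|}$, the same bound without $\Lambda$ follows directly from Lemma \ref{str}. The sum over $k_1,k_2$ is now the Sobolev product estimate
$H^{s_1-1/4}(\T)\cdot H^{s_2-1/4}(\T)\subset L^2(\T)$. It holds because both exponents are positive and add up to $\frac12$.

For the optimality we take $u=v$ to be a time localised free solution. If $\widehat{u_0}$ is the indicator function of $\{1\}\times[-N,N]^2$, then $\|u\|_{L^4}\sim(\log N)^{1/4}\|u_0\|_{L^2}$, see \cite[(1.1)]{HK}. This forces $\sum\gamma_i\ge\frac12$. Next let $\widehat{u_0}$ be the indicator function of
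\begin{equation}\label{box}
K\le k\le2K,\qquad|\eta|\le K^{1+\alpha/2},
\end{equation}
a set of $V\sim K^{3+\alpha}$ points. Then $|u|\gs V$ on a set of measure $\sim V^{-1}K^{-\alpha-1}$. Hence $\|u^2\|_{L^2}\gs KV$, which forces $s_1+s_2\ge1$.
\end{proof}

\section{Applications to KP-II type equations}

Put $\cL=\pd_t-i\phi(D)$, $\cN(u,v)=-\frac12\pd_x(uv)$ and $\cI F=\int_0^tU(t-t')F(t')dt'$. A solution of \eqref{KP} is a solution of $u=U(t)u_0+\cI\cN(u,u)$. By the symmetry $(t,x)\mapsto(-t,-x)$ we only consider $0\le t\le T\le1$. Functions with finitely many spatial frequencies are dense in the solution spaces below. Multilinear operators are estimated for such functions and extended by continuity.

Let $\xi=\xi_1+\xi_2$. All bilinear symbols are set to zero if $kk_1k_2=0$. Let $m$ and $K$ be the minimum and the maximum of $|k|,|k_1|,|k_2|$, and put
$$\rho=\rho(\xi_1,\xi_2)=\frac{k_2\eta_1-k_1\eta_2}{kk_1k_2K^{\alpha/2-1}},\qquad\Omega=\phi(\xi)-\phi(\xi_1)-\phi(\xi_2).$$
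Up to sign, $\rho$ is invariant under permutations of $(\xi_1,\xi_2,-\xi)$. We have
$$\Omega=(|k|^\alpha k-|k_1|^\alpha k_1-|k_2|^\alpha k_2)+kk_1k_2K^{\alpha-2}|\rho|^2.$$
The bracket has the sign of $kk_1k_2$ and size $mK^\alpha$. Thus
\begin{equation}\label{res}
|\Omega|\sim mK^\alpha\lb\rho\rb^2,\qquad\text{and}\qquad\frac k\Omega=\frac1{k_1k_2(3+|\rho|^2)}\quad\text{if }\alpha=2.
\end{equation}

By a \emph{bump} we mean a smooth function with support in a fixed ball and fixed bounds on each derivative. Suppose that the symbol of a multilinear multiplier is a bump evaluated at an affine function of the $\eta_j$. By Fourier inversion, the multiplier is an integral of products of translates against a measure of mass $O(1)$. It therefore obeys H\"older's inequality.

For fixed $k_1,k_2$ and $R\ge\frac12$, we write $M_R(f,g)$ for any bilinear multiplier in $y$ whose symbol is a bump evaluated at $\rho/R$. Fix a smooth nonincreasing function $\theta$ on $[0,\infty)$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Dyadic decompositions in $\rho$ are made with $\theta(|\rho|)$ and $\theta(|\rho|/R)-\theta(2|\rho|/R)$, $R=2,4,\dots$.

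\begin{lemma}\label{loc}
Let $D\ge RK^{\alpha/2}$ and $N_j\sim D|k_j|$. Then
$$M_R(f,g)=\sum M_R(P_Qf,P_{Q'}g),$$
where the sum runs over a set of pairs in $\cQ_{N_1}\times\cQ_{N_2}$ in which each square occurs $O(1)$ times. Each term has its spectrum in a square of side $O(D|k|)$. In particular $\|M_R(f,g)\|_{L^2}\ls\|f\|_{(N_1)}\|g\|_{(N_2)}$.
\end{lemma}

\begin{proof}
On the support of the symbol, the slopes $\eta_1/k_1$, $\eta_2/k_2$ and $\eta/k$ differ by $O(RK^{\alpha/2})$. Fixing $Q$ or $Q'$ therefore fixes all three up to $O(D)$.
\end{proof}

\medskip\noindent{\bf The KP-II equation.}
Let $\alpha=2$ and $J=[0,T]$. With $f^*(\eta)=\sup_t|\widehat f(t,\eta)|$ define
\begin{gather*}
\|f\|_{E}=\|f^*\|_{\ell^2},\qquad
\|f\|_{W_k}=\frac1{n_k}\Big(\sum_{Q\in\cQ_{n_k}}\|f^*\|_{\ell^1(Q)}^2\Big)^{\frac12},\\
\|f\|_{S_k}=\sum_{N\ge k^2}(k^2N)^{-\frac1{16}}\|f\|_{(N)}.
\end{gather*}
We set $E_k=E$, and let $S_k'$ be the dual of $S_k$ under the pairing $\iint Fg\,dydt$. Lemma \ref{str} and \eqref{Vdual} give, for functions attached to the frequency $k$,
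\begin{equation}\label{lin}
\begin{gathered}
\|f\|_{W_k}\le\|f\|_E,\qquad\|f\|_E+\|f\|_{S_k}\ls\|f\|_{Y_k},\\
\|\cI F\|_{Y_k}\ls\min(\|F\|_{S_k'},T\|F\|_E).
\end{gathered}
\end{equation}

\begin{lemma}\label{multi}
{\rm(i)} If $|k|\sim|k_2|$, then for $\cB\in\{E,W,S,S'\}$
$$\|M_R(f,g)\|_{\cB_k}\ls R^{\frac74}|k_1k_2|\,\|f\|_{W_{k_1}}\|g\|_{\cB_{k_2}}.$$
{\rm(ii)} If $|k_1|\sim|k_2|$, then for $\cB\in\{E,S\}$
$$\|M_R(f,g)\|_{\cB_k}\ls R^{\frac{17}{16}}|k_1k_2|\,\|f\|_{\cB_{k_1}}\|g\|_E.$$
{\rm(iii)} For nonzero $k_1,\dots,k_4$ and $\kappa=\max|k_j|$,
\begin{equation}\label{quad}
\Big|\iint M_R(f_1,f_2)f_3f_4\Big|\ls R^{\frac14}\kappa^{\frac12}\prod_{j=1}^4|k_j|^{\frac18}\|f_j\|_{S_{k_j}}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\|h\|$ stand for one of $\|h^*\|_{\ell^2}$, $\|h^*\|_{\ell^1}$, $\|h\|_{L^4}$. For $\Gamma\in\cQ_{n_{k_2}}$ and $\Gamma'\in\cQ_{n_k}$, with centres $\eta_\Gamma$ and $\eta_{\Gamma'}$, put
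$$b_\Gamma=\|P_\Gamma g\|,\qquad c_{\Gamma'}=\|P_{\Gamma'}M_R(f,g)\|.$$
Let $N$ be the least dyadic number $\ge|k_1|K$, and let $a_Q=\|f^*\|_{\ell^1(Q)}$ for $Q\in\cQ_N$. By Cauchy--Schwarz, $\|a\|_{\ell^2}\le N\|f\|_{W_{k_1}}$.

The contribution of a single mode $\eta_1$ of $f$ and a single $\Gamma$ has norm $\ls f^*(\eta_1)b_\Gamma$, and its spectrum meets $O(1)$ squares $\Gamma'$. Its projection onto $\Gamma'$ vanishes unless
$$\Big|\eta_1-\frac{k_1}{k_2}\eta_\Gamma\Big|+\Big|\eta_1-\frac{k_1}k\eta_{\Gamma'}\Big|\ls RN.$$
The points $\frac{k_1}{k_2}\eta_\Gamma$ form a grid of mesh $\sim N$. So each $\Gamma$ interacts with $O(R^2)$ squares $Q$ and conversely, whence $\|c\|_{\ell^1}\ls R^2\|a\|_{\ell^2}\|b\|_{\ell^2}$. For fixed $\Gamma'$ there are $O(R^2)$ squares $Q$, and $O(1)$ squares $\Gamma$ for each $\eta_1$. Hence $\|c\|_{\ell^\infty}\ls R\|a\|_{\ell^2}\|b\|_{\ell^\infty}$. Together,
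$$\|c\|_{\ell^2}\le\|c\|_{\ell^{4/3}}\ls R^{\frac74}|k_1k_2|\,\|f\|_{W_{k_1}}\|b\|_{\ell^2}.$$
This settles $E$ and $W$.

For $S$ we use that
$\|h\|_{L^4}\ls(\sum_{\Gamma'}\|P_{\Gamma'}h\|_{L^4}^{4/3})^{3/4}$, which follows by expanding $h^2$ and applying orthogonality and Young's inequality. Thus $\|M_R(f,g)\|_{(N')}\ls\|c\|_{\ell^{4/3}}$ for all $N'\ge k^2$, and the $S_k$ norm is $\ls|k|^{-1/4}\|c\|_{\ell^{4/3}}$. On the other hand $\|b\|_{\ell^2}\ls|k_2|^{1/4}\|g\|_{S_{k_2}}$. The case $S'$ follows by transposition and the symmetry of $\rho$.

(ii) Apply Lemma \ref{loc} with $D=2RK$ and $N_j\ge D|k_j|$. A term $h=M_R(P_Qf,P_{Q'}g)$ has its spectrum in a square of side $N'\sim RK|k|$. Since $h^*\ls\|P_Qf\|_E\|P_{Q'}g\|_E$ pointwise, we get $\|h\|_E\ls N'\|P_Qf\|_E\|P_{Q'}g\|_E$. Moreover, for every $N$,
$$\|h\|_{(N)}\ls N'^{\frac12}\|h\|_{L^4_tL^2_y}\ls N'\|h\|_{L^4_tL^{4/3}_y}\ls N'\|P_Qf\|_{L^4}\|P_{Q'}g\|_E.$$
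The first two steps use Bernstein's inequality. If $N<N'$, one passes beforehand from the $\ell^2$ to the $\ell^4$ sum over the squares, at the cost of $(N'/N)^{1/2}$. Summing over the pairs gives (ii), because $\|f\|_{(N_1)}\ls R^{1/16}K^{1/4}\|f\|_{S_{k_1}}$ and $|k|^{-1/4}N'K^{1/4}\ls RK^2$.

(iii) Apply Lemma \ref{loc} with $D=2R\kappa$ and $N_j\ge D|k_j|$. In each term only the projection of $f_3f_4$ onto $O(1)$ squares of side $N\sim D\kappa$ matters. By \eqref{squares} the integral is $\ls\|f_1\|_{(N_1)}\|f_2\|_{(N_2)}\|f_3\|_{(N)}\|f_4\|_{(N)}$. All four side lengths are $O(R\kappa^2)$, and \eqref{quad} follows.
\end{proof}

Let $s\ge\frac12$, and let $K_0,R_0$ be dyadic parameters to be chosen later. Constants do not depend on them unless this is indicated. Put $\omega(k)=|k|^{1/2}(1+|k|/K_0)^{s-1/2}$ and $\|b\|_{\ell^2_\omega}=\|\omega b\|_{\ell^2}$. The solution space $\cX=\cX^s_T$ consists of the functions with continuous Fourier coefficients and finite norm
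$$\|u\|_\cX=\|u\|_\cS+\big\|\|u[k]\|_E\big\|_{\ell^2_\omega}+\sum_k\|u[k]\|_{W_k},\qquad\|u\|_\cS=\big\|\|u[k]\|_{S_k}\big\|_{\ell^2_\omega}.$$
For data, the last two terms define a norm $\|\cdot\|_\omega$ on $H^s_xL^2_y\cap\cW$. Different values of $K_0$ give equivalent norms. We have $\cX\subset C([0,T],H^s_xL^2_y\cap\cW)$ and $\|U(t)u_0\|_\cX\ls\|u_0\|_\omega$.

We now set up the transformation. Put $\psi(r)=-r\theta'(r)$ and
\begin{gather*}
\chi=\chi(k_1,k_2)=\theta(16|k_1/k_2|)\big(1-\theta(|k_2|/K_0)\big),\qquad\chi_1=1-\chi(k_1,k_2)-\chi(k_2,k_1),\\
\chi_0=1_{\{|k_1|,|k_2|\le16K_0\}}\,\theta(|\rho|/R_0).
\end{gather*}
Define bilinear operators by the following symbols:
\begin{align*}
\cN_0:&\ -\tfrac i2k\chi_1\chi_0,& \Pi_\la:&\ -ik\chi\,\theta(|k_1|\lb\rho\rb/\la),\\
B:&\ \frac k{2\Omega}\chi_1(1-\chi_0),& A_\la:&\ \frac k\Omega\chi\,\psi(|k_1|\lb\rho\rb/\la).
\end{align*}
Both $\Pi_\la$ and $A_\la$ vanish for $\la\le\frac12$, and $\Pi_\infty$ is the low-high part of the nonlinearity. For given $u$ we abbreviate $\Pi_\la f=\Pi_\la(u,f)$, $A_\la f=A_\la(u,f)$ and $\cN=\cN(u,u)$. For $0\le\la,\la'\le\infty$, let $G(\la,\la')$ be the series of iterated integrals which solves
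$$\la\pd_\la G(\la,\la')=A_\la G(\la,\la'),\qquad G(\la',\la')=\mathrm{Id}.$$
The purpose of this ordering is that $A_\la$ will only have to be commuted with interactions of scale $\ls\la$.

For fixed $k_1,k_2$, the symbol of $A_\la$ is, by \eqref{res},
\begin{equation}\label{A}
\frac{\chi}{k_1k_2R^2}\Psi\Big(\frac\rho R\Big),\qquad R=\frac\la{|k_1|},\qquad\Psi(p)=\frac{\psi(\sqrt{R^{-2}+|p|^2})}{3R^{-2}+|p|^2}.
\end{equation}
Here $\Psi$ is an even bump, which vanishes unless $R\ge\frac12$.

\begin{lemma}\label{gauge}
For $u\in\cX$ there is a sequence $\mathfrak g\ge0$ with $\|\mathfrak g\|_{\ell^1}\le e^{C\|u\|_\cX}$ such that
$$w(k)\|(G(\la,\la')f)[k]\|_{\cB_k}\le\sum_l\mathfrak g(k-l)\,w(l)\|f[l]\|_{\cB_l}$$
for all $\la,\la'$, for $w\in\{1,\omega\}$ and for $\cB\in\{E,W,S,S'\}$.
\end{lemma}

\begin{proof}
By \eqref{A} and Lemma \ref{multi}(i), $A_\la$ satisfies this inequality with $\mathfrak g$ replaced by
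$$a_\la(k_1)=C\,1_{\{|k_1|\le2\la\}}(|k_1|/\la)^{\frac14}\|u[k_1]\|_{W_{k_1}}.$$
The sequence $a=\int a_\la\frac{d\la}\la$ has $\ell^1$ norm $\ls\|u\|_\cX$. Since convolutions commute, the $n$-th iterated integral is dominated by $a^{*n}/n!$. Take $\mathfrak g=\sum_na^{*n}/n!$.
\end{proof}

Next define
\begin{gather*}
z=u-B(u,u),\qquad z_\la=G(\la,\infty)z,\\
F=\cN_0(u,u)+\Pi_\infty B(u,u)-2B(\cN,u),\qquad F_\la=A_\la(\cN,z_\la)+[A_\la,\Pi_\la]z_\la,\\
\cR(u)=G(0,\infty)F-\int_0^\infty G(0,\la)F_\la\frac{d\la}\la .
\end{gather*}
We shall see that \eqref{KP} turns into $\cL z_0=\cR(u)$. The key estimate for Theorem \ref{local} is the following, where $u^>$ is the part of $u$ with $|k|>K_0$.

\begin{lemma}\label{est0}
Let $0<\e_0\le1$ and let $R_0$ be large enough, depending on $K_0$ and $\e_0$. Then
\begin{align}
\|B(u,u)\|_\cX&\ls\|u^>\|_\cX^2+\e_0\|u\|_\cX^2,\label{estB}\\
\|\cI\cR(u)\|_\cX&\ls e^{C\|u\|_\cX}\big(\|u\|_\cS^2+C(K_0,R_0)T\big).\label{estR}
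\end{align}
The bound \eqref{estB} also holds for data, in the norm $\|\cdot\|_\omega$.
\end{lemma}

\begin{proof}
For fixed $k_1,k_2$ we have $B=(k_1k_2)^{-1}\sum_RR^{-2}M_R$. If $|k_1|,|k_2|\le16K_0$, only $R>R_0$ occurs, and $|k_1|\sim|k_2|$ with constants depending on $K_0$. Every estimate below for this part of $B$ thus carries a factor $C(K_0)R_0^{-1/2}$, which we make $\le\e_0$. In the remaining part $|k_1|\sim|k_2|$, and both exceed $K_0$.

By Lemma \ref{multi}(ii), the $E$ and $S_k$ norms of $B(u,u)[k]$ are bounded by $\sum_{|k_1|\sim|k_2|}b_{k_1}b_{k_2}$, where $b_k=\|u[k]\|_E+\|u[k]\|_{S_k}$. The terms with $|k_1|\sim K$ have $\ell^1$ norm $\ls K\|b\|^2_{\ell^2(|k|\sim K)}$ and $\ell^2_\omega$ norm $\ls\omega(K)K^{1/2}\|b\|^2_{\ell^2(|k|\sim K)}$. Summing over dyadic $K$ proves \eqref{estB}. For data one uses only the $E$ norm.

In $\cN_0$ only boundedly many $\xi_1$ contribute to each $\xi$, and $k$ is bounded. So $\sum_k\|\cN_0(u,u)[k]\|_E\le C(K_0,R_0)\|u\|^2_\cX$. By Lemma \ref{gauge} and \eqref{lin}, this accounts for the last term in \eqref{estR}.

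The other terms of $F$ and $F_\la$ are trilinear. Let their inputs have the $x$-frequencies $k_1,k_2,k_3$, where $k_3$ belongs to the last argument. Let now $k=k_1+k_2+k_3$, and let $\kappa$ be the largest of the four moduli. We claim that $|k|\ls|k_3|$, and that each term maps $S_{k_1}\times S_{k_2}\times S_{k_3}$ to $S'_k$ with norm
\begin{equation}\label{cubic}
\ls|k_3|^{-1}\kappa^{\frac12}|kk_1k_2k_3|^{\frac18}.
\end{equation}
For the terms of $F_\la$, this is meant after integrating the norm against $d\la/\la$.

{\bf Case a:} $\Pi_\infty B(u,u)$. Here $|k|\ls|k_2|\sim|k_3|$. The $R$-th piece has the coefficient $O(|k||k_2k_3|^{-1}R^{-2})$. Apply \eqref{quad} and sum over $R$.

{\bf Case b:} $B(\cN,u)$ and $A_\la(\cN,z_\la)$. The cutoffs give $|k|\ls|k_3|$. The derivative in $\cN$ cancels the factor $k_1+k_2$ in the denominator, which leaves $O(|k_3|^{-1}R^{-2})$. By the symmetry of $\rho$, we can let $M_R$ act on the third input and the test function. Apply \eqref{quad}, and sum or integrate over $R$.

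{\bf Case c:} the commutator. Let $\xi_1$ be the frequency of $u$ in $\Pi_\la$, and $\xi_2$ that of $u$ in $A_\la$. We may assume $|k_{1,2}|\le\min(2\la,|k_3|/7)$. Let $R=\la/|k_2|$, let $\Psi$ be as in \eqref{A}, and put
$$\Theta(p)=\theta\big(\sqrt{k_1^2/\la^2+|p|^2}\big),\qquad p_j=\frac{k_j}\la\rho(\xi_j,\xi_3),\qquad d=\frac{k_2p_1+k_1p_2}k.$$
The definition of $\rho$ gives
\begin{equation}\label{p}
\eta_j-\frac{k_j}{k_3}\eta_3=\la(k_j+k_3)p_j,\qquad j=1,2.
\end{equation}
Hence the slopes of $\xi_j+\xi_3$ and of $\xi_1+\xi_2+\xi_3$ exceed that of $\xi_3$ by $\la p_j$ and by $\la(p_1+p_2-d)$, respectively. Taking differences,
$$\frac{k_2}\la\rho(\xi_2,\xi_1+\xi_3)=p_2-d,\qquad\frac{k_1}\la\rho(\xi_1,\xi_2+\xi_3)=p_1-d.$$
So the symbol of $A_\la\Pi_\la-\Pi_\la A_\la$ is $-i/(k_2R^2)$ times
\begin{multline*}
\chi(k_1,k_3)\chi(k_2,k_1+k_3)\,\Theta(p_1)\Psi(p_2-d)\\
-\frac k{k_3}\chi(k_1,k_2+k_3)\chi(k_2,k_3)\,\Theta(p_1-d)\Psi(p_2).
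\end{multline*}
Since $|k_j/k|\le\frac15$, both products are supported in $|p_{1,2}|\le3$. We have $|\pd_l\chi(k_j,l)|\ls1/|l|$. By the mean value theorem, each product therefore differs from $\chi(k_1,k_3)\chi(k_2,k_3)\Theta(p_1)\Psi(p_2)$ by $(|k_1|+|k_2|)/|k_3|$ times a bump in $(p_1,p_2)$. As $|k_1|+|k_2|\ls R|k_2|$, the symbol of the commutator is $(R|k_3|)^{-1}$ times such a bump.

Now restrict $\eta_3$ to a square of side $N\sim Rk_3^2$, with $N\ge\kappa^2$. By \eqref{p}, each of $\eta_1,\eta_2,\eta$ is then confined to $O(1)$ squares of $\cQ_N$. Each square for $\eta$ arises $O(1)$ times, since $|k|\sim|k_3|$. By H\"older and Cauchy--Schwarz, the quadrilinear form is $\ls(R|k_3|)^{-1}\prod_{j=1}^4\|f_j\|_{(N)}$. This gives \eqref{cubic} with an extra factor $R^{-3/4}$, which is integrable against $d\la/\la$ over $R\ge\frac12$. The claim is proved.

It remains to sum over the $k_j$. Let $b_k=\|u[k]\|_{S_k}$ and $c_k=b_k+\sup_\la\|z_\la[k]\|_{S_k}$. By Lemma \ref{gauge} and \eqref{estB}, $\|c\|_{\ell^2_\omega}\ls e^{C\|u\|_\cX}$. By \eqref{cubic} and Minkowski's inequality, the terms with $|k_3|\sim K$ produce a sequence supported in $|k|\ls K$ whose $\ell^2$ norm is $\ls d_K\|c\|_{\ell^2(|k|\sim K)}$, where
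$$d_K=K^{-\frac34}\sum_{|k_1+k_2|\ls K}(K+|k_1|)^{\frac12}|k_1k_2|^{\frac18}b_{k_1}b_{k_2}.$$
Its norms in $\ell^1$ and in $\ell^2_\omega$ are thus $\ls d_K\|c\|_{\ell^2_\omega}$. Put $\beta_L=L^{1/2}\|b\|_{\ell^2(|k|\sim L)}$ for dyadic $L$. Then
$$d_K\ls\Big(\sum_{L\ls K}(L/K)^{\frac18}\beta_L\Big)^2+\sum_{L\gs K}(K/L)^{\frac14}\beta_L^2,$$
so that $\sum_Kd_K\ls\|u\|_\cS^2$. Lemma \ref{gauge} with $\cB=S'$ and \eqref{lin} now give \eqref{estR}.
\end{proof}

Given $u_0$, let $w_0=G(0,\infty)(u_0-B(u_0,u_0))$, where $G$ is formed with $u_0$. Put
$$\Phi(u)=B(u,u)+G(\infty,0)\big(U(t)w_0+\cI\cR(u)\big),$$
where $G$ is formed with $u$. The preceding proofs show that $\Phi$ is a series of bounded polynomials in $(u_0,u)$ which converges uniformly on bounded sets. So $\Phi$ is holomorphic.

\begin{lemma}\label{ident}
Every solution $u\in\cX$ of \eqref{KP} satisfies $u=\Phi(u)$. If $u_0$ is a trigonometric polynomial, the same holds for the Picard series with datum $\zeta u_0$, as a formal power series in $\zeta$.
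\end{lemma}

\begin{proof}
If a bilinear operator has the symbol $\sigma$, then $\cL$ acts on it by the product rule, with an additional term whose symbol is $-i\Omega\sigma$. Since $\cL u=\cN$, this gives
$$\cL z-\Pi_\infty z=F,\qquad\cL A_\la f=A_\la\cL f+A_\la(\cN,f)+(\la\pd_\la\Pi_\la)f.$$
Consequently $e_\la=\cL z_\la-\Pi_\la z_\la$ satisfies
$$\la\pd_\la e_\la=A_\la e_\la+F_\la,\qquad e_\infty=F,\qquad e_0=\cL z_0.$$
Variation of constants yields $\cL z_0=\cR(u)$, and hence $u=\Phi(u)$. For the formal series only finitely many frequencies occur in each degree, so nothing more is needed.

For $u\in\cX$ we have to justify the computation for each Fourier coefficient. First restrict the symbol of $B$ to $|k_{1,2}|\le n$. This adds to $F$ the quadratic term $\cN^n$ with symbol $-\frac i2k\chi_11_{\{\max|k_j|>n\}}$. Replace all symbols by their moduli and $\widehat u$ by $u^*\in\ell^2$. By the proof of Lemma \ref{multi}(i), the resulting majorant of $A_\la$ is bounded on $\ell^2$ and on the space of sequences that are $O(k^2)$, with norms integrable against $d\la/\la$. So the series for $G(\la,\la')$ has a majorant, independent of $\la$ and $\la'$, which is bounded on both spaces.

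Every term of the computation consists of operators $A_\la$ applied to one of
$$\cL z,\qquad\Pi_\la f,\qquad(\la\pd_\la\Pi_\la)f,\qquad A_\la(\cN,f),$$
where $f$ has a majorant in $\ell^2$. The majorant of $\cN$ is $O(|k|)$. By Cauchy--Schwarz, those of the four expressions are $O_n(k^2)$, the last two after integration in $\la$. Thus all series converge absolutely and uniformly in $t$, and the computation is valid.

Finally let $n\to\infty$. The majorant of $\cN^n$ is $o(1)|k|$, so $G(0,\infty)\cN^n$ tends to zero coefficientwise. The other terms converge, by dominated convergence in the sums of Lemma \ref{est0}.
\end{proof}

\medskip\noindent{\bf Higher dispersion.}
Let $\frac52<\alpha<5$, so that $-1<s_\alpha<\frac14$. Fix $\mu$ with
$$\max(0,s_\alpha)<\mu<\min(\tfrac14,s_\alpha+1),$$
and put $\beta=\mu/\alpha$ and $\delta=\frac14-\mu$. For functions defined for all $t\in\R$, with continuous Fourier coefficients, let
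\begin{gather*}
[g]_k=\sup_{h>0}h^{-\frac12}(h|k|^{\alpha+1})^{-\beta}\|g(\cdot+h)-g\|_{L^2(\R)},\\
\|f\|_{Z_k}^2=\|f\|_{Y_k}^2+\sum_\eta[\widetilde f(\cdot,\eta)]_k^2,\qquad\|u\|_{Z^s}^2=\sum_k|k|^{2s}\|u[k]\|^2_{Z_k}.
\end{gather*}
Then $Z^s\subset C(\R,H^s_xL^2_y)$ and $\|U(t)u_0\|_{Z^s}\sim\|u_0\|_{H^s_xL^2_y}$. We write $\cI_TF=\cI(1_{[0,T)}F)$.

\begin{lemma}\label{est1}
There are $C,\gamma>0$ such that, with the multiplier $w_T(k)=\min(1,T|k|^C)^\gamma$ and for $s\ge s_\alpha$,
\begin{align}
\|\cI_T\cN(u,v)\|_{Z^s}&\ls\|w_Tu\|_{Z^{s_\alpha}}\|v\|_{Z^s}+\|u\|_{Z^s}\|w_Tv\|_{Z^{s_\alpha}},\label{tame}\\
\|\cI_T\cN(u,v)\|_{Z^s}&\ls\|w_Tu\|_{Z^s}\|v\|_{Z^s}.\label{crit}
\end{align}
\end{lemma}

\begin{proof}
Fix $|k_1|\le|k_2|$ and a dyadic piece $M_R$ of the product. On its support $|\Omega|\sim L:=mK^\alpha R^2$. Let $\|f_j\|_{Z_{k_j}}=1$ for $j=1,2$. We absorb the time cutoff into $f_2$, of which only the $Y$ norm will be used.

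In Lemma \ref{loc} with $D=RK^{\alpha/2}$ we have $(|k_j|+\log N_j)^{1/4}\ls R^\delta K^{1/4}(|k_j|/K)^\mu$. By Lemma \ref{str}, on unit time intervals,
\begin{equation}\label{L2}
\|M_R(f,g)\|_{L^2}\ls R^{2\delta}K^{\frac12}\Big(\frac{|k_1k_2|}{K^2}\Big)^\mu\|f\|_{Y_{k_1}}\|g\|_{Y_{k_2}}.
\end{equation}
The same holds for any other pair from $k_1,k_2,-k$. We claim that
\begin{equation}\label{tri}
\Big|\iint M_R(f_1,f_2)f_0\Big|\ls\Xi\,\|f_0\|_{Y_{-k}},\qquad\Xi=L^{-\frac12}R^{2\delta}K^{\frac12}\Big(\frac{|k_1|}K\Big)^\mu.
\end{equation}

Let $I(h)$ be this integral with all three profiles translated in time by $h$. It is a combination of the exponentials $e^{-ih\Omega}$. So for a Schwartz function $\varphi$ with integral one and sufficiently small Fourier support,
$$I(0)=\int L\varphi(Lh)\,(I(0)-I(h))\,dh.$$
The difference telescopes into three terms, in each of which one profile is replaced by its increment. Because of $f_2$, each term lives on at most two unit intervals. We estimate the increment by \eqref{V} and the other two factors by \eqref{L2}. This gives \eqref{tri}, unless the increment falls on $f_1$ and $|k_1|\ll K$. In that case $m=|k_1|$, and we use $[\,\cdot\,]_{k_1}$ instead of \eqref{V}. It supplies the missing factor, since $(|k_1|^{\alpha+1}/L)^\beta\le(|k_1|/K)^\mu$.

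By \eqref{Vdual} and \eqref{tri}, $\|\cI M_R(f_1,f_2)\|_{Y_k}\ls\Xi$. For the second part of the $Z_k$ norm, choose $h=h(\eta)$ for each $\eta$ and dualize. We have to test against $f_0$ with the profiles
$$h^{-\frac12}(h|k|^{\alpha+1})^{-\beta}\int_{t-h}^tg_\eta,\qquad\sum_\eta\|g_\eta\|^2_{L^2}=1.$$
By \eqref{V}, the modes with $h\ge1/L$ have $Y$ norm $\ls(L/|k|^{\alpha+1})^\beta$, and we apply \eqref{tri}. The other modes have $L^2$ norm $\ls L^{-1/2}(L/|k|^{\alpha+1})^\beta$, and we apply \eqref{L2}. Now $(L/|k|^{\alpha+1})^\beta\le R^{2\beta}(K/|k|)^\mu$ and $2\delta+2\beta<\frac12$. We conclude that
\begin{equation}\label{piece}
|k|\,\|\cI M_R(f_1,f_2)\|_{Z_k}\ls R^{-\frac12}|k|\,m^{-\frac12}K^{s_\alpha-1}|k_1/k|^\mu.
\end{equation}

The left side is also $\ls T^{1/2}(RK)^C$. Indeed, at most $(RK)^C$ values of $\eta_1$ contribute to each $\eta$, and the primitive of a bounded function supported in $[0,T]$ has $V^2$ norm and seminorm $[\,\cdot\,]_k$ of size $O(T^{1/2})$. After enlarging $C$, we may therefore multiply the right side of \eqref{piece} by
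$$\min(1,T(RK)^C)^\gamma\le w_T(k_1)(RK/|k_1|)^{C\gamma}$$
for small $\gamma>0$. We take $C\gamma<\min(\frac14,\mu-s_\alpha)$ and sum over $R$.

{\bf Case a:} $|k_1|\le|k|$. Then $|k|\sim|k_2|\sim K$, and the coefficient is
$$w_T(k_1)|k_1|^{s_\alpha}\cdot|k_1|^{-\frac12}(|k_1|/K)^{\mu-s_\alpha-C\gamma}.$$
The second factor is bounded in $\ell^2(|k_1|\ls K)$. Young's inequality, applied for each dyadic $K$, gives the first term on the right of \eqref{tame}.

{\bf Case b:} $|k|<|k_1|$. Then $|k_1|\sim|k_2|\sim K$, and the coefficient is $w_T(k_1)|k|^{1/2-\mu}K^{s_\alpha-1+\mu}$. We use Cauchy--Schwarz in $k_1$. Since $\mu<s+1$, the $\ell^2(|k|\ls K)$ norm of $|k|^{s+1/2-\mu}$ is $\ls K^{s+1-\mu}$. The total power is $K^{s+s_\alpha}$, and Cauchy--Schwarz in $K$ gives the same bound.

By symmetry \eqref{tame} follows. So does \eqref{crit}, since $w_T(k_1)\le w_T(k_2)$ allows us to put the weight on either factor.
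\end{proof}

We can now state and prove the well-posedness results in full.

\begin{theorem}[precise form of Theorem \ref{local}]
Let $\alpha=2$ and $s\ge\frac12$. Every element of $H^s_xL^2_y\cap\cW$ has a neighbourhood and a time $T>0$ such that, for $u_0$ in this neighbourhood, \eqref{KP} has a unique solution $u\in\cX^s_T$. The map $u_0\mapsto u$ is analytic. If $s>\frac12$, then $H^s_xL^2_y\subset\cW$, and $T$ depends only on a bound for the norm of the data.
\end{theorem}

\begin{proof}
Let $p$ be the part of the given datum with $|k|\le K_0$. Then $\|p\|_\omega\le m_0$ with $m_0$ independent of $K_0$. Let $r>0$ be small, depending only on $m_0$.

Choose $K_0$ so large that the given datum lies in the ball $\|u_0-p\|_\omega<r^2$. For $s>\frac12$ this choice depends only on the norm, because $\|u_0^>\|_\omega\ls K_0^{1/2-s}\|u_0\|_{H^s_xL^2_y}$. Next choose $R_0$ as in Lemma \ref{est0} with $\e_0=r^2$. Finally choose $T$ such that $C(K_0,R_0)T\le r^2$ and $\|U(t)p\|_\cS\le r$. This is possible in terms of $K_0,R_0,m_0$ alone, since by Lemma \ref{str} and Bernstein's inequality
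$$\|(U(t)p)[k]\|_{(N)}\ls\min\big((K_0+\log N)^{\frac14},T^{\frac14}N^{\frac12}\big)\|p[k]\|_{L^2}.$$

The operators $G$ fix every function with $x$-frequencies $|k|\le K_0$. So Lemmas \ref{gauge} and \ref{est0} give $\|w_0-p\|_\omega\le C(m_0)r^2$ and
$$\|\Phi(u)-U(t)p\|_\cX\le C(m_0)r^2\le\frac r8\qquad\text{whenever }\|u-U(t)p\|_\cX\le r.$$
By Cauchy's estimate, $\Phi$ is a contraction on the concentric ball of radius $r/2$. Its fixed point depends analytically on $u_0$.

We show that the fixed point solves \eqref{KP}. Let $u_0$ be a trigonometric polynomial, and replace $(u_0,p)$ by $(\zeta u_0,\zeta p)$ with $|\zeta|\le1$. The fixed point is continuous in $\zeta$, holomorphic for $|\zeta|<1$, and zero at $\zeta=0$. The equation $u=\Phi(u)$ determines its Taylor coefficients recursively. By Lemma \ref{ident}, they are those of the Picard series. Each Fourier coefficient of $\cI\cN(u,u)$ is a continuous quadratic form on $\cX$. Hence the integral equation holds for $|\zeta|<1$, then for $\zeta=1$, and by density for all $u_0$ in the ball.

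Finally, consider two solutions in $\cX$ with the same datum. Choose $K_0$ so large that, in addition, their parts with $|k|>K_0$ have norm less than $r^2$. By dominated convergence, their remaining parts differ from $U(t)p$ by $o(1)$ in $\cX^s_{T'}$ as $T'\to0$. By Lemma \ref{ident}, for small $T'$ both are fixed points of $\Phi$ in the ball of radius $r/2$, so they agree on $[0,T']$. A continuity argument completes the proof.
\end{proof}

\begin{theorem}[precise form of Theorem \ref{global}]
Let $\frac52<\alpha<5$ and $s\ge s_\alpha$. Every element of $H^s_xL^2_y$ has a neighbourhood and a time $T>0$ such that, for $u_0$ in this neighbourhood, the equation $u=U(t)u_0+\cI_T\cN(u,u)$ has a unique solution in $Z^s$. The map $u_0\mapsto u$ is analytic. One can take $T=1$ for small data, and $T$ depends only on the norm if $s>s_\alpha$. For real data and $s\ge0$ the solution extends to all times if $\alpha>3$, or if $\alpha=3$ and $\|u_0\|_{L^2}$ is small.
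\end{theorem}

\begin{proof}
For each $v\in Z^s$ we have $\|w_Tv\|_{Z^s}\to0$ as $T\to0$. By \eqref{crit}, the equation is therefore solved by contraction in a small ball around $U(t)u_0$, if $T$ or the datum is small. For $s>s_\alpha$ we have $w_T(k)\le T^{\gamma'}|k|^{s-s_\alpha}$ with some $\gamma'>0$, and \eqref{tame} gives a time depending only on the norm. For any solution $u\in Z^s$, \eqref{crit} shows that $\cI_{T'}\cN(u,u)\to0$ as $T'\to0$. So on a short interval $u$ coincides with the fixed point, and uniqueness follows.

Let $\alpha\ge3$ and let $u_0\in L^2$ be real, so that $u$ is real. Let $u^n$ be the truncation of $u$ to $|\xi|\le n$, and let $v^n=U(t)u^n(0)+\cI_T\cN(u^n,u^n)$. Both tend to $u$ in $Z^0$. Since $\int\cN(u^n,u^n)u^n\,dxdy=0$,
$$\|v^n(t)\|^2_{L^2}-\|u^n(0)\|^2_{L^2}=2\int_0^t\!\!\int\cN(u^n,u^n)(v^n-u^n).$$
By \eqref{tri}, summed as in Lemma \ref{est1}, this is $\ls\|u^n\|^2_{Z^0}\|v^n-u^n\|_{Z^0}\to0$. Thus the $L^2$ norm is conserved, and in the stated cases the local result in $L^2$ can be iterated. On each step $\|w_T\,\cdot\,\|_{Z^{s_\alpha}}$ is small for all Picard iterates. By \eqref{tame} they then stay bounded in $Z^s$, so higher regularity persists.
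\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By polarization and complexification it suffices to show that the bilinear map $(f,g)\mapsto\cI\cN(Uf,Ug)$ is unbounded. Its profile is
$$\sum_{\xi_1+\xi_2=\xi}\frac k{2\Omega}(e^{-it\Omega}-1)\widehat f(\xi_1)\widehat g(\xi_2).$$
In both examples below $\widehat f,\widehat g\ge0$, $k_{1,2}>0$ and $\Omega\gs K^2$, where $K$ is a large parameter. The mean of the profile over $[0,T]$ then has modulus $\gs\sum\frac k\Omega\widehat f\widehat g$.

If $\widehat f=\widehat g$ is the indicator function of \eqref{box}, boundedness implies $K^{s-\alpha}V^{3/2}\ls K^{2s}V$. This means $s\ge s_\alpha$.

For $\alpha=2$ and $s=\frac12$, let $\widehat g$ be the indicator function of $\{K\le k\le3K,\ |\eta|\le2K^2\}$, and let
$$\widehat f(k,\eta)=\frac1{k^2K}\,1_{\{1\le k\le K,\ |\eta|\le kK\}}.$$
Then $\|f\|_{H^{1/2}_xL^2_y}\sim(\log K)^{1/2}$ and $|\rho|\ls1$. For $2K\le k\le3K$ and $|\eta|\le K^2$, \eqref{res} gives
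$$\sum\frac k\Omega\widehat f\widehat g\gs\sum_{k_1=1}^K\frac1{k_1K}\cdot\frac{(k_1K)^2}{k_1^2K}\sim\log K.$$
Boundedness would imply $\log K\ls(\log K)^{1/2}$, which is false.
\end{proof}

\end{document}
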